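\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Circ}{\mathsf{C}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\RDM}{\textsf{RDM}}

\title{Circulations Determine the Communication Complexity\\ of Monotone Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many communication rounds $K$ agents need to solve a monotone
variational inequality when each agent controls one block of variables and can
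evaluate only its own block of the operator. We represent the problem by a directed
network. The capacity of the arc $j\to i$ measures the influence of agent $j$ on
agent $i$, and its length is the latency of a message from $j$ to $i$. Let $\Circ$ be
the largest total length of a circulation in this network. We give a deterministic
method that reaches accuracy $\epsilon$ in $\Circ/\epsilon$ rounds, plus a start-up
cost independent of $\epsilon$. We then prove that, as $\epsilon\to0$, no randomized
method can save more than a factor of two. The lower bound allows unrestricted
messages and exponentially many local queries. It applies whenever each agent's own
Lipschitz constant is allowed to be as large as its total coupling. A variant of
$\Circ$ determines the minimax error, up to absolute constants in the error and the
horizon, at every horizon beyond the network diameter. The previously best bound for
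general-sum games can exceed the optimum by an arbitrarily large factor, already for
two players.
\end{abstract}

\noindent\textbf{Keywords:} distributed optimization, variational inequalities,
general-sum games, communication complexity, lower bounds, network flows.

\section{Introduction}

\paragraph{Motivation.}
In a game played over a network, each agent knows its own loss and must learn the
decisions of the others by communication. When the game is monotone, its equilibria
are the solutions of a monotone variational inequality problem (VIP). Local
computation is often cheap compared with the exchange of messages, so the basic
question is how many rounds of exchange an approximate equilibrium requires.

Luo, Rodomanov and Stich~\cite{LRS} formalized this question. For two-player zero-sum
games they found the optimal number of rounds among gradient-span methods. For $K$
players they proved the upper bound
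\begin{equation}\label{eq:old}
O\Bigl(\frac1\epsilon\sum_{i\ne j}\max\{L_{ij},L_{ji}\}\,D_iD_j\Bigr).
\end{equation}
Here $L_{ij}$ is the Lipschitz constant of agent $i$'s operator in agent $j$'s
variable, and $D_i$ bounds agent $i$'s distance to the solution. They left open lower
bounds for games that are not zero-sum, and lower bounds for randomized methods.

General-sum games have a feature that zero-sum games lack: influence has a direction.
Agent $i$ may react strongly to agent $j$ while $j$ barely notices $i$. If the
influences form no directed cycle, the agents can solve their problems one after
another, and $K$ rounds give any accuracy. Bound~\eqref{eq:old} does not see this.
This raises three questions.
\begin{itemize}
\item \textbf{Structure:} Which property of the matrix $(L_{ij})$ makes a game
expensive to solve?
\item \textbf{Algorithms:} Can one method exploit that property for every matrix and
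every communication network?
\item \textbf{Limits:} Is the resulting bound optimal without span assumptions and
against randomization?
\end{itemize}

\paragraph{Contributions.}
Give the arc $j\to i$ the capacity $c_{ij}=L_{ij}D_iD_j$. Let its length $d_{ij}$ be
the number of rounds a message needs to travel from $j$ to $i$; in~\cite{LRS} all
lengths are one. The answer is the value of a maximum circulation problem:
\begin{equation}\label{eq:circ}
\Circ=\max\Bigl\{\sum_{i\ne j}d_{ij}f_{ij}\;:\;0\le f_{ij}\le c_{ij},\quad
\sum_{j\ne i}f_{ij}=\sum_{j\ne i}f_{ji}\ \text{ for all } i\Bigr\}.
\end{equation}
Dual solutions of this linear program give algorithms, and primal solutions give hard
games.
\begin{itemize}
\item In Sections~\ref{sec:method} and~\ref{sec:analysis}, we use the dual variables
as offsets of the agents' clocks. The resulting Retimed Decoupled Method (\RDM) pays
for each arc its capacity times the staleness of the information on it, and nothing
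else.
\item In Section~\ref{sec:impl}, we bound its local work. In the model of~\cite{LRS},
each agent makes no more queries than under the extragradient bound, up to a factor
$O(\log K)$.
\item In Section~\ref{sec:lower}, we turn any flow into a monotone game that is hard
for all randomized methods. Together with the upper bound this gives our main result,
Theorem~\ref{thm:main}.
\end{itemize}

\begin{table}[ht]
\centering
\caption{Rounds needed for accuracy $\epsilon$. Here $\bar c_{ij}=\max\{c_{ij},c_{ji}\}$,
$B_i=L_{ii}D_i^2$ and $\bar d=\max d_{ij}$. The first two methods wait $\bar d$ rounds
for each exchange. The lower bound assumes condition~\eqref{eq:diag}.}
\smallskip
\begin{tabular}{lll}
\toprule
Method & $K$ agents & Two agents, unit latency\\
\midrule
Extragradient \cite{Nem} &
$O\bigl(\bar d\,(\sum\bar c_{ij}+\sum B_i)/\epsilon\bigr)$ &
$O\bigl((\bar c_{12}+B_1+B_2)/\epsilon\bigr)$\\
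\textsf{DM-VIP} \cite{LRS} &
$O\bigl(\bar d\sum\bar c_{ij}/\epsilon\bigr)$ &
$O\bigl(\max\{c_{12},c_{21}\}/\epsilon\bigr)$\\
\midrule
\RDM\ (Theorem~\ref{thm:main}) &
$\Circ/\epsilon+(K-1)\bar d+1$ & $2\min\{c_{12},c_{21}\}/\epsilon+2$\\
Lower bound (Theorem~\ref{thm:main}) &
$\Circ/(4\epsilon)-5\bar d$ & $\min\{c_{12},c_{21}\}/(2\epsilon)-5$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Notations.}
We write $[K]=\{1,\dots,K\}$ and $a_+=\max\{a,0\}$. All norms are Euclidean. Unless
stated otherwise, sums over pairs $(i,j)$ exclude $i=j$. Constants hidden in
$O(\cdot)$ are absolute.

\section{Variational inequality problems with distributed oracles}\label{sec:setup}

\subsection{Problem class}

We use the class introduced in~\cite{LRS}. There are $K\ge2$ agents. Agent $i$
controls $z_i\in\R^{n_i}$ and knows a proper closed convex function $\psi_i$. Put
$\psi(z)=\sum_i\psi_i(z_i)$ and $Q=\prod_i\dom\psi_i$. Agent $i$ has an oracle that
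returns $V_i(z)\in\R^{n_i}$ at any $z\in Q$. In a game, $V_i$ is the gradient of agent
$i$'s loss in its own variable. A solution is a point $z^*$ with
$0\in V(z^*)+\partial\psi(z^*)$, where $V=(V_1,\dots,V_K)$.

A starting point $z^0\in Q$ and constants $D_i>0$, $L_{ij}\ge0$ are public. We assume:
\begin{enumerate}
\item[(A1)] $\ip{V(z)-V(z')}{z-z'}\ge0$ for all $z,z'\in Q$.
\item[(A2)] Some solution lies in
$\mathcal B=\{z:\|z_i-z_i^0\|\le D_i\text{ for all }i\}$.
\item[(A3)] $\|V_i(z)-V_i(z')\|\le L_{ij}\|z_j-z_j'\|$ whenever $z,z'\in Q$ differ only
in block $j$. This includes $j=i$.
\end{enumerate}
The error of $\bar z\in Q$ is the restricted gap
\[
\Delta(\bar z)=\sup_{z\in\mathcal B\cap Q}
\bigl[\ip{V(z)}{\bar z-z}+\psi(\bar z)-\psi(z)\bigr].
\]

\paragraph{Normalization.}
Substituting $z_i^0+D_iz_i$ for $z_i$ and multiplying $V_i$ by $D_i$ preserves
monotonicity and the gap. A linear change of variables in each block likewise covers
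the weighted Euclidean norms of~\cite{LRS}. From now on we therefore take $z^0=0$ and
$D_i=1$. The Lipschitz constants become
\[
c_{ij}=L_{ij}D_iD_j\quad(i\ne j),\qquad B_i=L_{ii}D_i^2 .
\]

\subsection{Distributed methods}

The network is described by integer latencies $d_{ij}\ge1$ for $i\ne j$, with
$d_{ii}=0$. Since messages can be relayed, we assume
$d_{ij}\le d_{ik}+d_{kj}$. For example, $d_{ij}$ may be the distance from $j$ to $i$ in
a strongly connected communication graph. Let $\bar d=\max d_{ij}$.

\begin{definition}\label{def:method}
A \emph{distributed method} with $T$ rounds and budget $M$ operates as follows. In each
round $t\in[T]$, each agent makes at most $M$ adaptive queries to its oracle and then
sends messages of unrestricted size. A message sent by $j$ in round $t$ is available
to $i$ from round $t+d_{ij}$ on. Queries and messages are arbitrary measurable
functions of the agent's information and of shared random coins. The output
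$\bar z\in Q$ is a measurable function of the coins and of all agents' information
after round $T$.
\end{definition}

Pooling the information for the output only strengthens the lower bound. In our
algorithm each agent computes its own block of the output.

We call $\epsilon$ \emph{attainable in $T$ rounds} if there is a budget $M$,
independent of the dimensions, with the following property: in all dimensions, some
method with $T$ rounds and budget $M$ has $\Delta(\bar z)\le\epsilon$ with probability
at least $1/2$ on every instance. Let $\Err(T)$ be the infimum of such $\epsilon$, and
let $T(\epsilon)$ be the least $T$ in which $\epsilon$ is attainable.

Some budget is needed for the question to be meaningful. Without one, the agents could
tabulate their operators on a fine grid and exchange the tables once. Our lower bound
allows $M$ to grow exponentially with the dimension.

\subsection{Existing algorithms from the literature}

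\textbf{Extragradient and decoupled methods.}
The extragradient method~\cite{Nem} exchanges messages after every query, so its round
count involves the constants $B_i$. The local-update methods of~\cite{Zin,Yoon} save
communication under further assumptions, such as weak coupling or strong monotonicity.
The method \textsf{DM-VIP}~\cite{LRS} removes the $B_i$ in general, by solving local
proximal problems to a relative accuracy. We reuse this idea. To our knowledge,
\eqref{eq:old} is the best previous bound for the class.

\textbf{Multiblock saddle problems.}
Nguyen et al.~\cite{Ngu} prove upper and lower oracle bounds for saddle problems with
many blocks, in terms of blockwise coupling constants. For a single saddle function,
the two directions of a coupling have equal strength, so the asymmetry studied here
does not arise.

\textbf{Correction of stale information.}
Adding the last observed error to the next step is the device behind the
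forward-reflected-backward method of Malitsky and Tam~\cite{MT}. Song and
Diakonikolas~\cite{SD} combine such a correction with cyclic sweeps over the blocks,
and Hsieh et al.~\cite{Hsi} study optimistic steps under delays. The new element in our
method is that every arc has its own correction and its own proximal term, both at the
time scale of its own delay.

\textbf{Retiming.}
Shifting the clocks of the nodes to redistribute delays among the arcs comes from
circuit design. Its duality with minimum-cost flow is due to Leiserson and
Saxe~\cite{LS}.

\section{Retimed decoupled method for VIPs}\label{sec:method}

\paragraph{Flows.}
A \emph{flow} is an array $f$ with $0\le f_{ij}\le c_{ij}$ for $i\ne j$, where $f_{ij}$
travels from $j$ to $i$. Define
\[
\inn_i=\sum_{j\ne i}f_{ij},\quad \out_i=\sum_{j\ne i}f_{ji},\quad
W(f)=\sum_{i,j}d_{ij}f_{ij},\quad s(f)=\sum_i(\out_i-\inn_i)_+ .
\]
A \emph{circulation} is a flow with $s(f)=0$. For $S\ge0$, let
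\begin{equation}\label{eq:Gamma}
\Gamma(S)=\max_{f}\,\bigl[W(f)-S\,s(f)\bigr].
\end{equation}
The function $\Gamma$ is nonincreasing, $\Gamma(0)=\sum c_{ij}d_{ij}$, and
$\Gamma(S)\ge\Circ$.

\paragraph{Schedules.}
Fix offsets $\pi_i\in\{0,\dots,S\}$. Agent $i$ computes its $t$-th iterate $z_i^t$ in
round $t+\pi_i$. Choose integer \emph{delays}
\begin{equation}\label{eq:delay}
\tau_{ij}\ge(d_{ij}+\pi_j-\pi_i)_+\qquad(i\ne j).
\end{equation}
The iterate $z_j^u$ reaches agent $i$ in round $u+\pi_j+d_{ij}$. So when agent $i$
computes $z_i^t$, it knows $z_j^u$ for all $u\le t-\tau_{ij}$. An arc with
$\tau_{ij}=0$ carries no stale information at all.

We set $z^t=0$ for $t\le0$. For $\sigma\ge0$, let $p_i^{t,\sigma}\in Q$ be the point
with blocks
\[
(p_i^{t,\sigma})_i=z_i^t,\qquad
(p_i^{t,\sigma})_j=
\begin{cases}z_j^t,&\tau_{ij}\le\sigma,\\ z_j^{t-\tau_{ij}},&\tau_{ij}>\sigma,\end{cases}
\qquad j\ne i .
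\]
This is a view of $z^t$ that agent $i$ can form $\sigma$ iterations after computing
$z_i^t$.

\paragraph{Template \RDM.}
In each iteration of Algorithm~\ref{alg}, an agent solves a local problem with the
other blocks frozen. It first corrects its earlier operator values using the messages
that have just arrived. For every incident arc with positive delay, it also adds a
proximal term centered at its own iterate from that many steps ago.

\begin{algorithm}[ht]
\caption{$\RDM(\pi,\tau,\gamma,N)$, as run by agent $i$}\label{alg}
\begin{algorithmic}[1]
\Require Offsets $\pi$, delays $\tau$ satisfying~\eqref{eq:delay}, and $\gamma_i>0$.
Set $r_i^0=0$.
\For{$t=1,\dots,N$, in round $t+\pi_i$,}
\State Compute the correction\label{line:corr}
\[
h_i^t=r_i^{t-1}+\sum_{\sigma=1}^{t-1}
\bigl[V_i(p_i^{t-\sigma,\sigma})-V_i(p_i^{t-\sigma,\sigma-1})\bigr].
\]
\State Form the proximal term
\[
P_i^t(x)=2\gamma_i(x-z_i^{t-1})
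+\sum_{j\ne i:\ \tau_{ij}>0}c_{ij}(x-z_i^{t-\tau_{ij}})
+\sum_{j\ne i:\ \tau_{ji}>0}c_{ji}(x-z_i^{t-\tau_{ji}}).
\]
\State Find $z_i^t$ and $\zeta_i^t\in\partial\psi_i(z_i^t)$ such that\label{line:local}
\[
r_i^t:=V_i(p_i^{t,0})+\zeta_i^t+h_i^t+P_i^t(z_i^t)
\quad\text{satisfies}\quad\|r_i^t\|\le\gamma_i\|z_i^t-z_i^{t-1}\|.
\]
\State Send $z_i^t$ to the other agents.
\EndFor
\State \Return $\bar z_i=\frac1N\sum_{t=1}^Nz_i^t$.
\end{algorithmic}
\end{algorithm}

Lines~\ref{line:corr} and~\ref{line:local} involve $z_j^u$ only for
$u\le t-\tau_{ij}$, so the algorithm respects the latencies. Section~\ref{sec:impl}
implements Line~\ref{line:local} with a number of queries that is independent of the
dimensions.

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg} is a deterministic distributed method with $S+N$ rounds, and
\[
\Delta(\bar z)\le\frac1N\Bigl(\sum_{i,j}c_{ij}\tau_{ij}+\sum_i\gamma_i\Bigr).
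\]
For every integer $S\ge0$, the offsets and delays can be chosen so that
$\sum c_{ij}\tau_{ij}=\Gamma(S)$. Moreover, $\Gamma(S)=\Circ$ when $S\ge(K-1)\bar d$.
\end{theorem}

\begin{remark}[Communication improvement]\label{rem:examples}
The parameters $\gamma_i$ may be arbitrarily small. With unit latencies, the theorem
gives the following.
\begin{itemize}
\item For two agents, $\Circ=2\min\{L_{12},L_{21}\}D_1D_2$. The maximum
in~\eqref{eq:old} becomes a minimum.
\item For a directed ring, $\Circ$ is $K$ times the smallest capacity on the ring.
\item For an acyclic network, $\Circ=0$, and $K$ rounds give any accuracy.
\item For symmetric capacities, $f=c$ is a circulation. Hence
$\Gamma(S)=\Circ=\sum c_{ij}$ for all $S$, which recovers~\eqref{eq:old}.
\end{itemize}
\end{remark}

\begin{remark}[Pipelining and latencies]
A method that finishes one Gauss--Seidel sweep before starting the next pays the depth
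of the sweep in every iteration. \RDM\ pays the start-up cost $S$ once. Similarly, a
distant pair of agents does not slow down the others. Even with $S=0$ the bound is
$\sum c_{ij}d_{ij}$, in place of $\bar d\sum\bar c_{ij}$.
\end{remark}

\section{Building components of the analysis}\label{sec:analysis}

The proof has two ingredients. Linear programming duality identifies the best
schedule, and an energy inequality bounds the cost of a single arc.

\subsection{Duality between schedules and flows}

\begin{lemma}\label{lem:dual}
For every integer $S\ge0$,
\[
\min_{\pi\in\{0,\dots,S\}^K}\ \sum_{i,j}c_{ij}(d_{ij}+\pi_j-\pi_i)_+=\Gamma(S).
\]
If $S\ge(K-1)\bar d$, then $\Gamma(S)=\Circ$.
\end{lemma}

\begin{proof}
First allow real $\pi\in[0,S]^K$. We have $c\,a_+=\max_{0\le f\le c}fa$. By the minimax
theorem for a biaffine function on two boxes, the minimum equals
\[
\max_f\Bigl[W(f)+\min_{\pi\in[0,S]^K}\sum_i\pi_i(\out_i-\inn_i)\Bigr]
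=\max_f\Bigl[W(f)-S\sum_i(\inn_i-\out_i)_+\Bigr].
\]
The last sum is $s(f)$, because $\sum_i(\inn_i-\out_i)=0$.

Now round a real minimizer to $\pi_i'=\lfloor\pi_i+\theta\rfloor\in\{0,\dots,S\}$, with
one $\theta$ uniform on $[0,1)$. Let $a=d_{ij}+\pi_j-\pi_i$. The integer
$d_{ij}+\pi_j'-\pi_i'$ lies in $\{\lfloor a\rfloor,\lceil a\rceil\}$ and has mean $a$.
The positive part is affine between consecutive integers, so the expected objective is
unchanged. Hence an integer minimizer exists.

Finally, every flow is the sum of a circulation and of flows along simple paths whose
amounts add up to $s(f)$. A simple path has length at most $(K-1)\bar d$. Therefore
$W(f)\le\Circ+(K-1)\bar d\,s(f)$, which proves the last claim.
\end{proof}

\subsection{The cost of one arc}

\begin{lemma}\label{lem:arc}
Let $c\ge0$ and let $\tau\ge1$ be an integer. Let $a^t,b^t,E^t$, for integers $t\le N$,
be vectors such that $a^t=a^0$, $b^t=b^0$ and $E^t=0$ for $t\le0$. Suppose
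$\|E^t\|\le c\|b^t-b^{t-\tau}\|$ for all $t$. Then
\[
\sum_{t=1}^N\Bigl[\ip{E^t-E^{t-\tau}}{a^t}-c\ip{a^t-a^{t-\tau}}{a^t}
-c\ip{b^t-b^{t-\tau}}{b^t}\Bigr]
\le\frac{c\tau}2\bigl(\|a^0\|^2+\|b^0\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Define
\[
\Phi^t=\tfrac c2\|a^t\|^2+\tfrac c2\|b^t\|^2+\tfrac c2\|b^t-b^{t-\tau}\|^2-\ip{E^t}{a^t}.
\]
The bound on $E^t$ gives $\Phi^t\ge0$. Using
$2\ip{x-x'}{x}=\|x\|^2-\|x'\|^2+\|x-x'\|^2$, the $t$-th summand equals
\[
\Phi^{t-\tau}-\Phi^t+\Bigl[\ip{E^{t-\tau}}{a^{t-\tau}-a^t}
-\tfrac c2\|a^t-a^{t-\tau}\|^2-\tfrac c2\|b^{t-\tau}-b^{t-2\tau}\|^2\Bigr].
\]
The bracket is nonpositive, by the bound on $E^{t-\tau}$. Summing over $t$ leaves at
most $\sum_{t=1-\tau}^0\Phi^t=\tau\Phi^0$, which is the stated bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

The operator $V_i$ need not be a sum of pairwise terms. We first split its error among
the arcs in a way that is compatible with the arrival times of the messages.

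Fix $i$ and $t\ge1$. List the agents $j\ne i$ with $\tau_{ij}>0$ in nondecreasing order
of $\tau_{ij}$. Starting from $p_i^{t,0}$, replace their blocks $z_j^{t-\tau_{ij}}$ by
$z_j^t$, one at a time, in this order. All intermediate points lie in the product set
$Q$, and the last one is $z^t$. Let $E_{ij}^t$ be the change in $V_i$ when block $j$ is
replaced. By (A3),
\begin{equation}\label{eq:E}
\|E_{ij}^t\|\le c_{ij}\|z_j^t-z_j^{t-\tau_{ij}}\|.
\end{equation}
By construction, for every $\sigma\ge1$,
\begin{equation}\label{eq:split}
\sum_{j\ne i:\ \tau_{ij}=\sigma}E_{ij}^t=V_i(p_i^{t,\sigma})-V_i(p_i^{t,\sigma-1}),
\qquad
\sum_{j\ne i:\ \tau_{ij}>0}E_{ij}^t=V_i(z^t)-V_i(p_i^{t,0}).
\end{equation}

We treat the inexact local solution as a loop. Within this proof, set $\tau_{ii}=1$,
$c_{ii}=\gamma_i$ and $E_{ii}^t=r_i^t$. Line~\ref{line:local} shows that~\eqref{eq:E}
also holds for $j=i$. Let $\mathcal A$ be the set of pairs $(i,j)$ with $\tau_{ij}>0$,
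loops included, and put $E_{ij}^t=0$ for $t\le0$. The first identity
in~\eqref{eq:split} gives
\[
h_i^t=\sum_{j:(i,j)\in\mathcal A}E_{ij}^{t-\tau_{ij}} .
\]
Let $g_i^t=V_i(z^t)+\zeta_i^t$. The second identity and the definition of $r_i^t$ give
\[
g_i^t=\sum_{j:(i,j)\in\mathcal A}
\Bigl[E_{ij}^t-E_{ij}^{t-\tau_{ij}}-c_{ij}(z_i^t-z_i^{t-\tau_{ij}})\Bigr]
-\sum_{j:(j,i)\in\mathcal A}c_{ji}(z_i^t-z_i^{t-\tau_{ji}}).
\]
The loop appears in both sums, which accounts for the factor $2\gamma_i$ in $P_i^t$.

Fix $z\in\mathcal B\cap Q$. Take the inner product with $z_i^t-z_i$, sum over $i$ and
$t$, and group the terms by arcs. The terms of the arc $(i,j)$ are exactly the left
side of Lemma~\ref{lem:arc}, with $a^t=z_i^t-z_i$, $b^t=z_j^t-z_j$, $E^t=E^t_{ij}$,
$c=c_{ij}$ and $\tau=\tau_{ij}$. Since $\|a^0\|,\|b^0\|\le1$,
\[
\sum_{t=1}^N\ip{g^t}{z^t-z}\le\sum_{(i,j)\in\mathcal A}c_{ij}\tau_{ij}
=\sum_{i\ne j}c_{ij}\tau_{ij}+\sum_i\gamma_i .
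\]
By (A1) and the convexity of $\psi$,
\[
\ip{V(z)}{\bar z-z}+\psi(\bar z)-\psi(z)\le\frac1N\sum_{t=1}^N\ip{g^t}{z^t-z}.
\]
This proves the bound on $\Delta(\bar z)$. The last iterate is computed by round $S+N$.
The remaining claims follow from Lemma~\ref{lem:dual}, with equality
in~\eqref{eq:delay}.\qed

\section{Retimed decoupled method: concrete implementation}\label{sec:impl}

Line~\ref{line:local} asks for an approximate zero of $G+\partial\phi$. Here $G$ is
$V_i$ with the other blocks frozen, so it is monotone and $B_i$-Lipschitz. The function
$\phi$ is $\psi_i$ plus a quadratic with gradient $h_i^t+P_i^t$. It is $\mu$-strongly
convex with $\mu=2\gamma_i$.

For any $B>0$ with $B\ge B_i$, the forward--backward map with step $\mu/B^2$ is a
contraction with factor $(1+\mu^2/B^2)^{-1/2}$. Hence there is a unique zero
$\tilde x$. Starting from $v=z_i^{t-1}$, the iteration yields $x$ and
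$r\in G(x)+\partial\phi(x)$ with
\begin{equation}\label{eq:res}
\|r\|\le\xi\|v-\tilde x\|
\end{equation}
after a number of queries that depends only on $B$, $\mu$ and $\xi$. Take
$\xi=2\gamma_i/3$. Strong monotonicity gives
$\|v-\tilde x\|\le\|v-x\|+\|r\|/(2\gamma_i)$. Substituting this in~\eqref{eq:res} yields
$\|r\|\le\gamma_i\|x-v\|$, as Line~\ref{line:local} requires. This conversion is taken
from~\cite{LRS}. It completes the implementation needed for our communication bounds.

For a sharper count of the queries we use a known solver.

\begin{lemma}[{\cite[Corollary 2.4]{BC}, as used in \cite[Appendix C]{LRS}}]\label{lem:solver}
Let $\phi$ be proper, closed and convex. Let $G$ be monotone and $B$-Lipschitz on
$\dom\phi$, and let $G+\partial\phi$ have a unique zero $\tilde x$. Given
$v\in\dom\phi$ and $\xi>0$, an anchored extragradient method finds $x$ and
$r\in G(x)+\partial\phi(x)$ satisfying~\eqref{eq:res} with $O(1+B/\xi)$ evaluations
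of $G$.
\end{lemma}

\begin{theorem}\label{thm:oracle}
Let $S\ge0$ be an integer, let $\epsilon>0$, and let $\rho_i>0$ sum to one. Put
$N=\lfloor4\Gamma(S)/\epsilon\rfloor+1$. Then \RDM\ can be implemented so that it
reaches accuracy $\epsilon$ in $S+N$ rounds, while the total number of queries of agent
$i$ is
\[
O\Bigl(N\log(2+S+\bar d)+\frac{B_i}{\rho_i\epsilon}\Bigr).
\]
\end{theorem}

\begin{proof}
Take an optimal schedule and round every positive delay up to a power of two. Then
$\sum c_{ij}\tau_{ij}\le2\Gamma(S)$. With $\gamma_i=\rho_iN\epsilon/2$,
Theorem~\ref{thm:upper} gives $\Delta(\bar z)\le\epsilon$.

A term in Line~\ref{line:corr} vanishes unless $\sigma$ is one of the delays
$\tau_{ij}$. These take $O(\log(2+S+\bar d))$ distinct values. By
Lemma~\ref{lem:solver}, Line~\ref{line:local} costs $O(1+B_i/\gamma_i)$ queries.
Multiplying by $N$ gives the claim.
\end{proof}

\begin{remark}[Oracle comparison]
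Take unit latencies, $S=K-1$, and $\rho_i$ proportional to $B_i>0$. Each agent then
makes $O\bigl((1+\Circ/\epsilon)\log K+\sum_jB_j/\epsilon\bigr)$ queries. The
extragradient bound is $O\bigl(1+(\sum\bar c_{ij}+\sum_jB_j)/\epsilon\bigr)$.
\end{remark}

\section{Lower complexity bounds for VIPs}\label{sec:lower}

We now show that every flow is an obstruction. The construction combines three known
devices: the shift operator behind lower bounds for fixed-point
iterations~\cite{PR}, random directions hidden by a threshold~\cite{WS,WW}, and
network distances as a limit on progress~\cite{Sca}. The flow tells us how to combine
many shifts into one monotone operator.

\begin{theorem}\label{thm:lower}
Let $f$ be a flow such that $w_i:=\max\{\inn_i,\out_i\}\le B_i$ for all $i$. Let
$T,M,R$ be positive integers, and put $m=T+\bar d+R$. Suppose that
\[
n_i\ge m+72R^2m^3\ln\bigl(10Km(KTM+1)\bigr)\qquad\text{for all } i .
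\]
For every distributed method with $T$ rounds and budget $M$, there is an instance on
which, with probability at least $9/10$,
\begin{equation}\label{eq:lower}
\Delta(\bar z)\ge\frac{W(f)}{2m}\Bigl(1-\frac{\bar d+1}{R}\Bigr)-2s(f).
\end{equation}
\end{theorem}

\subsection{The game associated with a flow}

Put $\eta=m^{-1/2}$ and $\delta=1/(6Rm^{3/2})$. Let $\psi_i$ be the indicator of the
unit ball, so that $Q=\mathcal B$. Independently for each agent $i$, draw a uniformly
random orthonormal family $u_{i,1},\dots,u_{i,m}$ in $\R^{n_i}$. We call the second
index the \emph{level}. Define
\[
\xi_{j,l}(x)=\begin{cases}\eta,&l\le0,\\ (\ip{u_{j,l}}{x}-\delta)_+,&1\le l\le m,\end{cases}
\]
and
\begin{equation}\label{eq:hard}
V_i(z)=w_iz_i-\sum_{l=1}^m\Bigl(\sum_{j\ne i}f_{ij}\,\xi_{j,l-d_{ij}}(z_j)\Bigr)u_{i,l}.
\end{equation}
This is the gradient in $z_i$ of a convex quadratic loss, so the instance is a game.
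Level $l$ of agent $i$ follows level $l-d_{ij}$ of agent $j$ with weight $f_{ij}$.

\begin{lemma}\label{lem:valid}
For every choice of the orthonormal families, \eqref{eq:hard} satisfies (A1)--(A3).
\end{lemma}

\begin{proof}
By Bessel's inequality, the map $x\mapsto\sum_l\xi_{j,l-d_{ij}}(x)u_{i,l}$ is
$1$-Lipschitz. Hence $V_i$ is $f_{ij}$-Lipschitz in $z_j$ and $w_i$-Lipschitz in $z_i$.
This gives (A3).

With $a_i=\|z_i-z_i'\|$, we obtain (A1) from
\[
\ip{V(z)-V(z')}{z-z'}\ge\sum_iw_ia_i^2-\sum_{i,j}f_{ij}a_ia_j
\ge\sum_i\Bigl(w_i-\frac{\inn_i+\out_i}2\Bigr)a_i^2\ge0 .
\]

For (A2), look for a zero of the form $z_i^*=\sum_l\alpha_{i,l}u_{i,l}$. The equations
\[
w_i\alpha_{i,l}=\sum_{j\ne i}f_{ij}\,\xi_{j,l-d_{ij}}(z_j^*)
\]
have only lower levels on the right side, so they can be solved recursively in $l$. If
$w_i=0$, the right side vanishes and we take $\alpha_{i,l}=0$. Since $\inn_i\le w_i$,
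induction gives $0\le\alpha_{i,l}\le\eta$. Hence $\|z_i^*\|\le1$ and $V(z^*)=0$.
\end{proof}

\subsection{Information advances by one level per round}

\begin{lemma}\label{lem:hide}
With probability at least $9/10$ over the orthonormal families and the coins,
\begin{equation}\label{eq:hidden}
\ip{u_{i,l}}{\bar z_i}\le\delta\qquad\text{for all } i\in[K]\text{ and } T+\bar d<l\le m .
\end{equation}
\end{lemma}

\begin{proof}
Consider an auxiliary run with the same coins. In round $t$ of this run, the oracle of
agent $i$ keeps only the terms $l\le t+\bar d$ of the sum in~\eqref{eq:hard}. This
truncated oracle depends only on the vectors in
\[
\mathcal U_{i,t}=\{u_{j,l}:\ j\in[K],\ 1\le l\le t+\bar d-d_{ij}\}.
\]

We claim that all information of agent $i$ in round $t$ of the auxiliary run is a
function of the coins and $\mathcal U_{i,t}$. This follows by induction on $t$. The sets
$\mathcal U_{i,t}$ increase with $t$. A message available to $i$ in round $t$ was sent
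by some agent $k$ in a round $t'\le t-d_{ik}$. The triangle inequality gives
$t'+\bar d-d_{kj}\le t+\bar d-d_{ij}$ for all $j$, so
$\mathcal U_{k,t'}\subseteq\mathcal U_{i,t}$. This proves the claim. It also shows that
the auxiliary output depends only on the coins and on the levels $l\le T+\bar d$.

Let $z$ be a query of agent $i$ in round $t$ of the auxiliary run, and let
$u_{j,l}\notin\mathcal U_{i,t}$. Given the coins and $\mathcal U_{i,t}$, the point $z$
is fixed and $\|z_j\|\le1$. The vector $u_{j,l}$ is uniform on the unit sphere of a
subspace of dimension at least $n_j-m$. The spherical cap bound~\cite[Lemma 2.2]{Ball}
gives
\[
\Pr\bigl[\ip{u_{j,l}}{z_j}>\delta\bigr]\le e^{-(n_j-m)\delta^2/2}
\le\frac1{10Km(KTM+1)} .
\]
The same bound holds for the auxiliary output and any $u_{j,l}$ with $l>T+\bar d$. There
are at most $KTM$ queries, one output, and $Km$ vectors. So with probability at least
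$9/10$, none of these inner products exceeds $\delta$.

On this event every term omitted by a truncated oracle is zero. Indeed, a term with
$l>t+\bar d$ involves $\xi_{j,l-d_{ij}}$, and $l-d_{ij}>t+\bar d-d_{ij}\ge1$. The
truncated answers therefore equal the true ones. By induction over the rounds and the
queries, the true run coincides with the auxiliary run, and~\eqref{eq:hidden} holds.
\end{proof}

\subsection{Hidden levels force a large gap}

\begin{lemma}\label{lem:gap}
Every $\bar z\in Q$ that satisfies~\eqref{eq:hidden} also satisfies~\eqref{eq:lower}.
\end{lemma}

\begin{proof}
Define a cutoff on the integers by $\chi(l)=\min\{1,(m-l)_+/R\}$. It equals one for
$l\le T+\bar d$ and zero for $l\ge m$. We test the gap at the point
$z_i=\eta\sum_{l=1}^m\chi(l)u_{i,l}$, which lies in $Q$.

Let $\theta_{ij}(l)=\chi(l-d_{ij})-\chi(l)$. Then
\[
0\le\theta_{ij}(l)\le\frac{d_{ij}}R,\qquad
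\sum_{l\ge1}\theta_{ij}(l)=d_{ij},\qquad
\theta_{ij}(l)=0\ \text{ for } l\le T+\bar d .
\]
Sum the identity
$2\chi(l)\theta_{ij}(l)=\chi(l-d_{ij})^2-\chi(l)^2-\theta_{ij}(l)^2$ over $l\ge1$. The
first two terms telescope to $d_{ij}$, and we get
\begin{equation}\label{eq:ramp}
\sum_{l=1}^m\chi(l)\theta_{ij}(l)\ge\frac{d_{ij}}2\Bigl(1-\frac{\bar d}R\Bigr).
\end{equation}

We have $|\xi_{j,l}(z_j)-\eta\chi(l)|\le\delta$ for all $l\le m$, and
$w_i-\inn_i=(\out_i-\inn_i)_+$. Therefore
\[
V_i(z)=-\eta\sum_{j\ne i}f_{ij}\sum_{l=1}^m\theta_{ij}(l)u_{i,l}+e_i,
\qquad
\|e_i\|\le(\out_i-\inn_i)_++\delta\sqrt m\,\inn_i .
\]
Now expand $\ip{V(z)}{\bar z-z}$ into three parts.
\begin{itemize}
\item By~\eqref{eq:ramp}, the main term paired with $-z$ contributes at least
$\frac{W(f)}{2m}(1-\bar d/R)$.
\item The main term involves only levels $l>T+\bar d$. By~\eqref{eq:hidden}, its
pairing with $\bar z$ contributes at least $-\eta\delta W(f)$.
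\item We have $\|\bar z_i-z_i\|\le2$ and $\sum_i\inn_i\le W(f)$. So the vectors $e_i$
contribute at least $-2s(f)-2\delta\sqrt m\,W(f)$.
\end{itemize}
Since $(\eta+2\sqrt m)\delta\le1/(2Rm)$, the sum is at least the right side
of~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:valid}--\ref{lem:gap}, the random instance belongs to the class,
and~\eqref{eq:lower} holds with probability at least $9/10$. By averaging, some fixed
choice of the orthonormal families has the same property over the coins alone.
\end{proof}

\subsection{Matching bounds}

Every flow is admissible in Theorem~\ref{thm:lower} when
\begin{equation}\label{eq:diag}
B_i\ge\max\Bigl\{\sum_{j\ne i}c_{ij},\ \sum_{j\ne i}c_{ji}\Bigr\}\qquad\text{for all } i .
\end{equation}
The $B_i$ are only upper bounds on Lipschitz constants. Thus the complexity
under~\eqref{eq:diag} is also the best possible guarantee that, like~\eqref{eq:old},
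does not depend on the diagonal constants.

\begin{theorem}\label{thm:main}
For every number of agents, all capacities and latencies, and all $B_i$
satisfying~\eqref{eq:diag}, the following hold.
\begin{enumerate}
\item[(i)] For every $T\ge\bar d$,
\[
\frac{\Gamma(48T)}{24T}\le\Err(T)\le\frac{2\,\Gamma(\lfloor T/2\rfloor)}{T}.
\]
\item[(ii)] For every $\epsilon>0$,
\[
\frac{\Circ}{4\epsilon}-5\bar d\le T(\epsilon)\le\frac{\Circ}{\epsilon}+(K-1)\bar d+1 .
\]
\item[(iii)] $\displaystyle
\frac{\Circ}2\le\liminf_{T\to\infty}T\,\Err(T)\le\limsup_{T\to\infty}T\,\Err(T)\le\Circ$.
\end{enumerate}
The upper bounds are achieved by a deterministic method and do not
require~\eqref{eq:diag}.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper}, with $\sum_i\gamma_i$ small
enough. For (i), take $S=\lfloor T/2\rfloor$ and $N=T-S$. For (ii) and (iii), take
$S=(K-1)\bar d$, with $N=\lfloor\Circ/\epsilon\rfloor+1$ and $N=T-S$, respectively.

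For the lower bounds, apply Theorem~\ref{thm:lower} with $R=4\bar d$, so that
$m=T+5\bar d$. The right side of~\eqref{eq:lower} is at least
$(W(f)-8m\,s(f))/(4m)$. Maximizing over $f$ gives
\[
\Err(T)\ge\frac{\Gamma(8m)}{4m}\ge\frac{\Circ}{4(T+5\bar d)} .
\]
This proves (ii). It also proves (i), because $m\le6T$ when $T\ge\bar d$. For (iii),
take an optimal circulation and $R=\lceil\sqrt T\,\rceil$.
\end{proof}

\begin{remark}[Communication optimality]
Under~\eqref{eq:diag}, all bounds in Remark~\ref{rem:examples} that involve $1/\epsilon$
are asymptotically optimal within a factor of two. In particular, the
bound~\eqref{eq:old} has the optimal order for symmetric couplings and unit latencies.
Part (i) also describes the start-up phase. For a directed path with unit latencies and
equal capacities $c$, we have $\Gamma(S)=c(K-1-S)_+$. The minimax error is then of order
$cK/T$ while $T$ is a small fraction of $K$, and it is zero for $T\ge K$.
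\end{remark}

\subsection{Arbitrary diagonal constants}

Some condition like~\eqref{eq:diag} is unavoidable. Suppose that $\psi=0$ and all $B_i$
are zero. The symmetric part of the Jacobian of $V$ is positive semidefinite and has
zero diagonal blocks, so it vanishes. Each $c_{ij}$ can then be replaced by
$\underline c_{ij}=\min\{c_{ij},c_{ji}\}$.

This symmetric part of the coupling is costly for all values of the $B_i$, at least
for span methods. Following~\cite{LRS}, call a method for $\psi=0$ a \emph{span method}
if it satisfies two conditions. First, block $j$ of each query of agent $i$ in round
$t$ lies in the span of the answers that agent $j$ has received by round $t-d_{ij}$;
for $j=i$, this means its own earlier answers. Second, $\bar z_j$ lies in the span of
all answers of agent $j$. \RDM\ with the forward--backward solver is a span method.

\begin{proposition}\label{prop:span}
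Let the $B_i\ge0$ be arbitrary, let $m=T+2\bar d$, and suppose $n_i\ge2m$. There is an
instance with $\psi=0$ on which every span method with $T$ rounds has
\[
\Delta(\bar z)\ge\frac1{4m}\sum_{i,j}\underline c_{ij}d_{ij}.
\]
\end{proposition}

\begin{proof}
Write $z_i=(x_i,y_i)\in\R^m\times\R^m$, and let $V$ ignore any further coordinates. Let
$J$ be the shift $(Jx)(l)=x(l-1)$, with $x(0)=0$. Let $A$ have the blocks $A_{ii}=0$ and
$A_{ij}=\frac12\underline c_{ij}(I-J^{d_{ij}})$. Put $\eta=(2m)^{-1/2}$,
$x^*=\eta\mathbf1$, $b=Ax^*$ and
\[
V(x,y)=(A^\top y,\ b-Ax).
\]
The linear part is skew-symmetric, its $(i,j)$ block has norm at most
$\underline c_{ij}$, and $(x^*,0)\in\mathcal B$ is a solution. So (A1)--(A3) hold.

The vector $b_i$ is supported on the levels $l\le\bar d$. The block $A_{ij}$ raises
levels by at most $d_{ij}$, and $A^\top$ does not raise them. By induction, all answers
in round $t$ are supported on the levels $l\le t+\bar d$. Hence $\bar x$ is supported on
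$l\le m-\bar d$, which implies $\ip{\mathbf1}{A\bar x}=0$. At
$z=(x^*,-\eta\mathbf1)\in\mathcal B$ we obtain
\[
\ip{V(z)}{\bar z-z}=\ip{-\eta\mathbf1}{A\bar x-b}
=\frac{\eta^2}2\sum_{i,j}\underline c_{ij}d_{ij}.\qedhere
\]
\end{proof}

For two agents, and for symmetric couplings, $\sum\underline c_{ij}d_{ij}=\Circ$. In
these cases $\Circ/\epsilon$ is the optimal order among span methods, as $\epsilon\to0$,
whatever the diagonal constants are.

\section{Conclusion and limitations}

The cost of solving a monotone game by communication comes from feedback: it is the
largest amount of influence that can circulate among the agents, weighted by latency.
One linear program gives both a near-optimal schedule and a hard instance.

Several questions remain open. (a)~For asymmetric couplings with small positive
diagonal constants, our bounds need not match. (b)~The hard games for randomized
methods are general-sum, so Theorem~\ref{thm:lower} does not give a lower bound for the
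zero-sum subclass. (c)~We do not determine the asymptotic constant between $1/2$ and
$1$, and we do not claim that the query bound of Theorem~\ref{thm:oracle} is optimal.

\begin{thebibliography}{99}

\bibitem{Ball} K.~Ball. An elementary introduction to modern convex geometry. In
\emph{Flavors of Geometry}, Cambridge University Press, 1997.

\bibitem{BC} R.~I. Bo\c{t} and E.~Chenchene. Extra-gradient method with flexible
anchoring: strong convergence and fast residual decay. Preprint, 2024.

\bibitem{Hsi} Y.-G. Hsieh, F.~Iutzeler, J.~Malick, and P.~Mertikopoulos. Multi-agent
online optimization with delays: asynchronicity, adaptivity, and optimism.
\emph{Journal of Machine Learning Research}, 23, 2022.

\bibitem{LS} C.~E. Leiserson and J.~B. Saxe. Retiming synchronous circuitry.
\emph{Algorithmica}, 6:5--35, 1991.

\bibitem{LRS} R.~Luo, A.~Rodomanov, and S.~U. Stich. Efficient gradient methods for
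distributed saddle problems. arXiv:2605.18604, 2026.

\bibitem{MT} Y.~Malitsky and M.~K. Tam. A forward-backward splitting method for
monotone inclusions without cocoercivity. \emph{SIAM Journal on Optimization},
30(2):1451--1472, 2020.

\bibitem{Nem} A.~Nemirovski. Prox-method with rate of convergence $O(1/t)$ for
variational inequalities with Lipschitz continuous monotone operators and smooth
convex-concave saddle point problems. \emph{SIAM Journal on Optimization},
15(1):229--251, 2004.

\bibitem{Ngu} N.~T. Nguyen, I.~Dorofeev, I.~Podlipnova, Y.~Dorn, and A.~Gasnikov.
Complexity of multiblock convex-concave saddle-point problems with general smooth
coupling. arXiv:2610.12656, 2026.

\bibitem{PR} J.~Park and E.~K. Ryu. Exact optimal accelerated complexity for
fixed-point iterations. In \emph{ICML}, 2022.

\bibitem{Sca} K.~Scaman, F.~Bach, S.~Bubeck, Y.~T. Lee, and L.~Massouli\'e. Optimal
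algorithms for smooth and strongly convex distributed optimization in networks. In
\emph{ICML}, 2017.

\bibitem{SD} C.~Song and J.~Diakonikolas. Cyclic coordinate dual averaging with
extrapolation. \emph{SIAM Journal on Optimization}, 33(4), 2023.

\bibitem{WS} B.~Woodworth and N.~Srebro. Tight complexity bounds for optimizing
composite objectives. In \emph{NeurIPS}, 2016.

\bibitem{WW} B.~Woodworth, J.~Wang, A.~Smith, B.~McMahan, and N.~Srebro. Graph oracle
models, lower bounds, and gaps for parallel stochastic optimization. In
\emph{NeurIPS}, 2018.

\bibitem{Yoon} T.~Yoon, S.~Choudhury, and N.~Loizou. Multiplayer federated learning:
reaching equilibrium with less communication. In \emph{NeurIPS}, 2025.

\bibitem{Zin} A.~Zindari, P.~Yazdkhasti, A.~Rodomanov, T.~Chavdarova, and S.~U. Stich.
Decoupled SGDA for games with intermittent strategy communication. In \emph{ICML},
2025.

\end{thebibliography}
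\end{document}
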